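\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,hyperref}

\renewcommand{\Pr}{\mathbb{P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the Naor--Neiman embedding theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short, self-contained proof is given of the theorem of Naor and Neiman that
for $\e\in(0,1/2)$ the $(1-\e)$-snowflake of a metric space with doubling
constant $K$ is bi-Lipschitz equivalent to a subset of $\R^N$, where $N$
depends on $K$ alone. The proof recovers their quantitative bounds: for each
$\delta\in(0,1]$ it gives dimension $O(\delta^{-1}\log K)$ and distortion
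$O((\e^{-1}\log K)^{1+\delta})$. It rests on a random Lipschitz function whose
values are uniformly distributed, and independent at distant points.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Given a metric space $(X,d)$, we write $B(x,r)$ for the closed ball of radius
$r$ about $x$. The space has doubling constant $K\ge 2$ if each ball $B(x,r)$
lies in a union of at most $K$ balls of radius $r/2$. It embeds into the
Euclidean space $\R^N$ with distortion $D$ if some $F:X\to\R^N$ satisfies
$d(x,y)\le\|F(x)-F(y)\|_2\le Dd(x,y)$ for all $x,y\in X$. For $\e\in(0,1)$ the
function $d^{1-\e}$ is again a metric, and $(X,d^{1-\e})$ is called the
$(1-\e)$-snowflake of $X$. The notation $A\lesssim B$ means that $A\le CB$ for a
universal constant $C$.

A doubling space need not embed into any $\R^N$ with finite distortion, but
Assouad~\cite{Ass83} proved that its snowflakes do.

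\begin{theorem}[Assouad]\label{thm:assouad}
If $(X,d)$ has doubling constant $K$ and $\e\in(0,1)$, then $(X,d^{1-\e})$
embeds into $\R^N$ with distortion $D$, where $N$ and $D$ depend only on $K$ and
$\e$.
\end{theorem}

In Assouad's construction both $N$ and $D$ tend to infinity as $\e\to0$. The
Heisenberg group shows that this is unavoidable for $D$;
see~\cite[Section~4]{NN12}. Naor and Neiman~\cite[Theorem~1.2]{NN12} discovered
that it is avoidable for $N$: one dimension $N=N(K)$ serves all $\e\in(0,1/2)$.
More precisely, they showed that for any $\delta\in(0,1]$ one can have
\begin{equation}\label{eq:NN}
N\lesssim\frac{\log K}{\delta}\qquad\text{and}\qquad
D\lesssim\left(\frac{\log K}{\e}\right)^{1+\delta}.
\end{equation}
Our purpose is to give a short proof of their theorem, in the following form.

\begin{theorem}\label{thm:main}
Let $K\ge2$, $\e\in(0,1)$ and $\delta\in(0,1]$. If $(X,d)$ has doubling constant
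$K$, then $(X,d^{1-\e})$ embeds into $\R^N$ with distortion $D$, where
\begin{equation}\label{eq:bounds}
N=\left\lceil\frac{22\log_2K}{(1-\e)\delta}\right\rceil\qquad\text{and}\qquad
D\lesssim\left(\frac{(\log K)^{1-\e}}{\e}\right)^{1+\delta}.
\end{equation}
\end{theorem}

For $\e\in(0,1/2)$ the dimension in~\eqref{eq:bounds} is at most
$\lceil44\delta^{-1}\log_2K\rceil$, so Theorem~\ref{thm:main} contains the
Naor--Neiman theorem together with the bounds~\eqref{eq:NN}. Allowing all
$\e\in(0,1)$ costs no extra work. For comparison, Naor and
Ren~\cite[Conjecture~14]{NR26} conjecture that distortion
$O((\log K)^{1-\e}/\sqrt{\e})$ is attainable in dimension $O((\log K)/(1-\e))$.
We do not prove that conjecture.

\subsection{Earlier work and an outline of the proof}
The argument of~\cite{NN12} refines that of Abraham, Bartal and
Neiman~\cite{ABN08}. It constructs random partitions at every scale, proves a
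padding estimate for them, and multiplies the truncated distance to the
complement of each cluster by a further random variable. All scales are sampled
together. This calls for a variant of the Lov\'asz Local Lemma for ranked
events, whose hypothesis is checked by a conditioning argument and a Chernoff
bound. David and Snipes~\cite{DS13} found a simpler, deterministic proof of the
qualitative statement. They treat the scales in succession, color a net at each
scale, and build two maps for each color by greedy choices made in opposite
orders. The resulting dimension is of order $K^5\log K$, so this does not
give~\eqref{eq:NN}.

The proof below gives~\eqref{eq:NN} with no partitions, colorings or
concentration inequalities. As in~\cite{Ass83}, the embedding is a lacunary
series $\sum_k\tau^kf_k$. Each $f_k$ is a random Lipschitz map into the cube
$[0,1]^N$, whose value at any given point is exactly uniform on the cube, and
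whose values at distant points are independent. We choose $f_1,f_2,\ldots$ in
turn. Whatever the earlier terms are, $f_k$ fails to separate a given pair of
points at the $k$th scale only if one of its values lands in a ball of radius
$5\tau$. By volume, this has probability at most $(28\tau)^N$. It suffices to
separate the pairs in a fine net, and if $\tau$ is a suitable power of
$\e/\log K$ then each failure depends on only $\tau^{-O(\log K)}$ others. Both
quantities are powers of $\tau$, so the ordinary Local Lemma applies once $N$ is
a large multiple of $\log K$, regardless of $\e$.

Much of this plan is due to others. The fine nets and the choice of $\tau$ come
from~\cite{ABN08,NN12}, and the use of the Local Lemma for doubling spaces goes
back to Gupta, Krauthgamer and Lee~\cite{GKL03}. Choosing one scale at a time is
the approach of~\cite{DS13}. It has recently been combined with the Local Lemma
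by Fukano~\cite{Fuk26}, for almost bi-Lipschitz embeddings, and by
Ryoo~\cite[Lemma~5]{Ryo26}, for snowflakes of doubling subsets of Hilbert space.
Our $f_k$ is made from a maximum of distance functions with exponentially
distributed shifts, a device that Miller, Peng and Xu~\cite{MPX13} used to
decompose graphs and Filtser~\cite{Fil19} applied to nets in doubling spaces.

The closest work is~\cite[Section~3.2]{Fuk26}, where such a maximum, with
truncated Gumbel shifts, is itself the term added at each scale. That
construction could be adapted to give the qualitative Naor--Neiman theorem.
However, its range is larger than its random fluctuations by a factor of order
$\log K$, and using it in Section~\ref{sec:embedding} would cost additional
powers of $\log K$ in the distortion. The step added here, in
Lemma~\ref{lem:uniform}, is to compose the maximum at each point with its own
distribution function. This preserves locality and Lipschitz continuity, removes
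that loss, and reduces the probability estimate to the volume of a ball.

\section{Preliminaries}\label{sec:prelim}

Write $\kappa=\log_2K\ge1$ and $\Lambda=64\log K$. A subset of $X$ is
$r$-separated if its distinct points are at distance greater than $r$. An
$r$-net is a maximal $r$-separated set, so each point of $X$ is within distance
$r$ of it. For $R\ge r$, applying the doubling condition
$\lceil\log_2(2R/r)\rceil$ times covers $B(x,R)$ by at most $(4R/r)^\kappa$
balls of radius at most $r/2$. Hence every $r$-separated set $Y$ satisfies
\begin{equation}\label{eq:packing}
|Y\cap B(x,R)|\le(4R/r)^\kappa\qquad(x\in X,\ R\ge r).
\end{equation}

We will use the doubling condition only through~\eqref{eq:packing}, which passes
to subsets of $X$. It is therefore enough to treat finite spaces
satisfying~\eqref{eq:packing}. Indeed, fix $x_0\in X$. The maps $F:X\to\R^N$
with $\|F(x)\|_2\le Dd(x,x_0)^{1-\e}$ for all $x$ form a compact set in the
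product topology. Each pair of points imposes a closed condition on $F$, and by
the finite case any finitely many of these conditions can be met together. Thus
all of them can. From now on $X$ is finite.

It is convenient to rescale the Euclidean norm, which does not affect
distortion. Put $\|v\|=\|v\|_2/\sqrt N$, so that
$\frac1N\sum_i|v_i|\le\|v\|\le\max_i|v_i|$. A $\|\cdot\|$-ball of radius $t$
lies in a translate of $\{v:\ \sum_i|v_i|\le Nt\}$, whose volume is
$(2Nt)^N/N!\le(2et)^N$. So, if $U$ is uniformly distributed on $[0,1]^N$, then
\begin{equation}\label{eq:volume}
\Pr\big[\|U-w\|\le t\big]\le(2et)^N\qquad(w\in\R^N,\ t>0).
\end{equation}

\begin{lemma}\label{lem:uniform}
For every $r>0$ there is a random map $f:X\to[0,1]^N$ such that:
\begin{enumerate}
\item[(a)] every realization satisfies
$\|f(x)-f(y)\|\le\min\{1,\Lambda d(x,y)/r\}$ for all $x,y\in X$;
\item[(b)] for each $x\in X$, the point $f(x)$ is uniformly distributed on
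$[0,1]^N$;
\item[(c)] if $S,T\subseteq X$ and $d(S,T)>r$, then $f|_S$ and $f|_T$ are
independent.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $N=1$, since in general we can take independent copies as
coordinates. Put $\lambda=4\log K$. Let $Z$ be an $r/4$-net of $X$, and let
$\{\xi_z\}_{z\in Z}$ be independent $[0,1]$-valued random variables with
distribution function $\Phi(t)=(1-e^{-\lambda t})/(1-e^{-\lambda})$ for
$t\in[0,1]$. Define
\[
g(x)\eqdef\max_{z\in Z}\left(\xi_z-\frac{4d(x,z)}{r}\right),\qquad
G_x(t)\eqdef\Pr[g(x)\le t],\qquad
f(x)\eqdef G_x\big(g(x)\big).
\]
The point of $Z$ nearest to $x$ contributes at least $-1$ to the maximum, while
points outside $B(x,r/2)$ contribute less than $-1$. So the maximum may be taken
over $Z_x=Z\cap B(x,r/2)$. As the function $G_x$ is not random, $f(x)$ depends
only on $\{\xi_z\}_{z\in Z_x}$, which gives~(c). Moreover,
\[
G_x(t)=\prod_{z\in Z_x}\Phi_z(t),\qquad\text{where}\quad
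\Phi_z(t)=\Phi\left(t+\frac{4d(x,z)}{r}\right).
\]
Thus the distribution function $G_x$ of $g(x)$ is continuous, which gives~(b).

To prove~(a), we first bound the derivative of $G_x$. On $(0,1)$ we have
$\Phi'=\lambda(1-\Phi)+\lambda/(e^\lambda-1)$, and off $[0,1]$ we have
$\Phi'=0$. Also, $|Z_x|\le K^3\le e^\lambda-1$ by~\eqref{eq:packing}. Hence, at
all but finitely many points,
\[
G_x'=\sum_{z\in Z_x}\Phi_z'\prod_{w\in Z_x\smallsetminus\{z\}}\Phi_w
\le\lambda\sum_{z\in Z_x}(1-\Phi_z)\prod_{w\in Z_x\smallsetminus\{z\}}\Phi_w
+\frac{\lambda|Z_x|}{e^\lambda-1}\le2\lambda.
\]
The last step holds because the second sum, evaluated at $t$, is the probability
that exactly one of the variables $\{\xi_z-4d(x,z)/r\}_{z\in Z_x}$ exceeds $t$.

Now fix $x,y\in X$ and put $\ell=4d(x,y)/r$. We always have
$|g(x)-g(y)|\le\ell$, and therefore $G_x(t)\le G_y(t+\ell)$ for all $t$. Since
$G_y$ is nondecreasing and $2\lambda$-Lipschitz,
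\[
f(x)\le G_y\big(g(x)+\ell\big)\le G_y\big(g(y)+2\ell\big)
\le f(y)+4\lambda\ell=f(y)+\frac{\Lambda d(x,y)}{r}.
\]
Exchanging $x$ and $y$, and recalling that $f$ takes values in $[0,1]$, we
get~(a).
\end{proof}

\section{The embedding}\label{sec:embedding}

Write $\alpha=1-\e$ and $\rho=d^\alpha$, and rescale so that $X$ has diameter
$1$. Let $N$ be as in~\eqref{eq:bounds}, and set
\begin{equation}\label{eq:parameters}
H\eqdef\frac{3\Lambda^\alpha}{\e}\ge1,\qquad
\tau\eqdef\frac{1}{1000H^{\delta/2}}.
\end{equation}
For $k\in\N=\{1,2,\ldots\}$ let $f_k$ be the random map of
Lemma~\ref{lem:uniform} with $r=\tau^{k/\alpha}$, so that property~(c) applies
to sets whose $\rho$-distance exceeds $\tau^k$. Put $F_0=0$ and
\[
F_k\eqdef\sum_{j=1}^k\tau^jf_j,\qquad F\eqdef\sum_{j=1}^\infty\tau^jf_j.
\]
The upper bound holds for every choice of realizations of $f_1,f_2,\ldots$.

\begin{lemma}\label{lem:upper}
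All the maps $F_k$, and hence also $F$, are $H$-Lipschitz from $(X,\rho)$ to
$(\R^N,\|\cdot\|)$.
\end{lemma}

\begin{proof}
Fix distinct $x,y\in X$ and put $a=\Lambda^\alpha\rho(x,y)$. By~(a), we have
$\tau^j\|f_j(x)-f_j(y)\|\le\min\{\tau^j,a(a/\tau^j)^{\e/\alpha}\}$. Summing two
geometric series, and using $\e/\alpha\ge\e$ and $\tau^\e\le1-\e(1-\tau)$, we
find that
\[
\|F_k(x)-F_k(y)\|
\le\sum_{j:\,\tau^j\le a}\tau^j
+a\sum_{j:\,\tau^j>a}\left(\frac{a}{\tau^j}\right)^{\e}
\le\frac{a}{1-\tau}+\frac{a}{1-\tau^\e}\le\frac{3a}{\e}=H\rho(x,y).\qedhere
\]
\end{proof}

\subsection{Each scale is separated with positive probability}
We need the Local Lemma of Erd\H{o}s and Lov\'asz~\cite{EL75} in its original
symmetric form. For completeness we recall the standard proof.

\begin{lemma}[Lov\'asz Local Lemma]\label{lem:local}
Let $A_1,\ldots,A_n$ be events of probability at most $p$, and let $\Delta\ge1$.
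Suppose that for each $i$ there is a set $\Gamma_i$ of at most $\Delta$ indices
such that $A_i$ is independent of the $\sigma$-algebra generated by
$\{A_j\}_{j\notin\Gamma_i}$. If $4p\Delta\le1$, then with positive probability
none of the events occurs.
\end{lemma}

\begin{proof}
Let $q(S)$ be the probability that no $A_j$ with $j\in S$ occurs. It suffices to
show that $q(S\cup\{i\})\ge(1-2p)q(S)$ for $i\notin S$, which we do by induction
on $|S|$. Put $T=S\smallsetminus\Gamma_i$. Adding the elements of
$S\cap\Gamma_i$ to $T$ one at a time gives
$q(S)\ge(1-2p)^\Delta q(T)\ge q(T)/2$. Hence
$q(S)-q(S\cup\{i\})\le\Pr[A_i]q(T)\le2pq(S)$.
\end{proof}

\begin{lemma}\label{lem:lower}
Fix $k\in\N$ and any realizations of $f_1,\ldots,f_{k-1}$. Then $f_k$ has a
realization for which all $x,y\in X$ satisfy
\begin{equation}\label{eq:lower}
2\tau^k<\rho(x,y)\le2\tau^{k-1}\implies\|F_k(x)-F_k(y)\|\ge3\tau^{k+1}.
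\end{equation}
\end{lemma}

\begin{proof}
Let $Y$ be a $\sigma$-net of $(X,\rho)$, where $\sigma=\tau^{k+1}/H$. For each
pair $(u,v)\in Y\times Y$ with $\tau^k<\rho(u,v)\le3\tau^{k-1}$, consider the
event
\[
A(u,v)\eqdef\left\{\|F_k(u)-F_k(v)\|\le5\tau^{k+1}\right\}.
\]
It says that $f_k(u)$ lies within $5\tau$ of the point
$f_k(v)-\tau^{-k}(F_{k-1}(u)-F_{k-1}(v))$. By~(b) and~(c), $f_k(u)$ is uniform
on $[0,1]^N$ and independent of that point. Since $\tau\le10^{-3}$, it follows
from~\eqref{eq:volume} that
\[
\Pr[A(u,v)]\le(10e\tau)^N\le\tau^{N/2}\le\tau^{11\kappa/(\alpha\delta)}\eqdef p.
\]

By~(c), $A(u,v)$ is independent of the $\sigma$-algebra generated by the events
$A(u',v')$ with $\rho(\{u,v\},\{u',v'\})>\tau^k$. For each remaining event, both
$u'$ and $v'$ are within $\rho$-distance
$3\tau^{k-1}+\tau^k+3\tau^{k-1}\le7\tau^{k-1}$ of $u$.
Apply~\eqref{eq:packing} with $R=(7\tau^{k-1})^{1/\alpha}$ and
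$r=\sigma^{1/\alpha}$. As $H\le\tau^{-2/\delta}$ by~\eqref{eq:parameters}, the
number of remaining events is at most
\[
\left(\frac{28H}{\tau^2}\right)^{2\kappa/\alpha}
\le\left(\tau^{-3-2/\delta}\right)^{2\kappa/\alpha}
\le\tau^{-10\kappa/(\alpha\delta)}\eqdef\Delta.
\]
Since $p\Delta=\tau^{\kappa/(\alpha\delta)}\le\tau\le1/4$,
Lemma~\ref{lem:local} provides a realization of $f_k$ for which no $A(u,v)$
occurs.

Suppose now that $2\tau^k<\rho(x,y)\le2\tau^{k-1}$, and choose $u,v\in Y$ with
$\rho(x,u),\rho(y,v)\le\sigma$. Then $\tau^k<\rho(u,v)\le3\tau^{k-1}$, because
$2\sigma\le\tau^k$. So, by Lemma~\ref{lem:upper},
\[
\|F_k(x)-F_k(y)\|\ge\|F_k(u)-F_k(v)\|-2H\sigma
\ge5\tau^{k+1}-2\tau^{k+1}=3\tau^{k+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $f_1,f_2,\ldots$ successively by Lemma~\ref{lem:lower}. Given distinct
$x,y\in X$, take $k\in\N$ with $2\tau^k<\rho(x,y)\le2\tau^{k-1}$.
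By~\eqref{eq:lower} and~(a),
\[
\|F(x)-F(y)\|\ge3\tau^{k+1}-\sum_{j>k}\tau^j\ge\tau^{k+1}
\ge\frac{\tau^2}{2}\rho(x,y).
\]
Together with Lemma~\ref{lem:upper}, this shows that a multiple of $F$ embeds
$(X,\rho)$ into $\R^N$ with distortion
\[
\frac{2H}{\tau^2}=2\cdot10^6H^{1+\delta}
\lesssim\left(\frac{(\log K)^{1-\e}}{\e}\right)^{1+\delta}.\qedhere
\]
\end{proof}

\end{document}
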